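\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dem}{\par{\em Proof\/: }\\ \noindent }
\newcommand{\findemo}{$\;\;\Box$\par\medskip}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{nota}[defi]{Remark}
\newtheorem{ejplo}[defi]{Example}

\begin{document}

\title{Constructing curves of prescribed genus with many points
from cubic character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

We show that over a field of square order $q=9^{f}$, $f\geq 3$, every
sufficiently large integer $g$ is the genus of a curve with more than
$\frac{3}{4}(\sqrt{q}-2)\,g$ rational points. For large $q$ this is three
quarters of the Drinfeld--Vl\u{a}du\c{t} bound, where Elkies, Howe, Kresch,
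Poonen, Wetherell and Zieve obtained one half. In any odd characteristic $p$,
for squares $q>64p^{2}$, we obtain the fraction $2p/(3p-1)$ for all large
genera $g\equiv 1$ modulo $(p-1)/2$. The curves are Artin--Schreier covers
whose genus is given by a cubic character sum, and the value of this sum can
be prescribed.

\end{abstract}

\section{Introduction}

A basic question about curves over a finite field $\F_{q}$ is the growth of
$N_{q}(g)$, the largest number of rational points on a curve of genus $g$.
Drinfeld and Vl\u{a}du\c{t} \cite{DV} proved that
$\limsup N_{q}(g)/g\leq\sqrt{q}-1$, and modular curves give equality when $q$
is a square (see \cite{Ih}, \cite{TVZ}). The usual families of such curves
miss many genera, so they do not determine
$$A^{-}(q)\doteq\liminf_{g\to\infty}N_{q}(g)/g .$$
Serre \cite{Se} asked whether this number is positive. Elkies, Howe, Kresch,
Poonen, Wetherell and Zieve \cite{EHKPWZ} showed that it is, and for odd
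squares $q$ they proved
$$A^{-}(q)\geq\frac{\sqrt{q}-1}{2+\log 4/\log q}\,,$$
with a refinement for $q<417$. This is the best published bound that we know.
Their curves are double covers of modular curves. A double cover of prescribed
genus is only guaranteed to have as many points as its base, and so a factor
$2$ is lost. As explained in \cite[\S 6]{EHKPWZ}, to do better one has to
force more points to split.

The purpose of this paper is to pass this factor. Let $p$ be the
characteristic, assumed odd, and let $q>64p^{2}$ be a square. We prove
(theorem \ref{main}) that
$$N_{q}(g)>\frac{2p}{3p-1}\,(\sqrt{q}-2)\,g\hspace{1cm}[\star]$$
for every large $g$ such that $p-1$ divides $2g-2$. For $p=3$ there is no
condition on $g$, and hence $A^{-}(q)>\frac{3}{4}(\sqrt{q}-2)$. We do not
determine $A^{-}(q)$, and for $p\geq 5$ we only treat the stated progression
of genera.

The construction has two steps. We first use a Frobenius equation of rank two
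to obtain covers $X$ of the line with four branch points and at least
$(\sqrt{q}-1)(g_{X}-1)$ rational points. These curves carry many functions
with very few poles. Any cubic polynomial in those functions then defines an
Artin--Schreier cover of $X$ which is ramified only at infinity, and in which
all the other points that we count split. The pole orders at infinity can be
read from the values of the polynomial, and this gives the genus exactly in
terms of a character sum (theorem \ref{sum3}).

The last section is arithmetical. There we choose $X$ and the polynomial so
that the character sum takes the value required by a given genus.

Several ingredients are classical. The Frobenius equation defines a pull-back
of Lang's covering \cite{La}. Splitting points by means of traces and norms to
a subfield is familiar from the Hermitian curve and from \cite{GS}. Cubic
polynomials were used to encode counting problems by Ehrenfeucht and Karpinski
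\cite{EK}. We expect the curves $X$ to be modular curves of
$\mathcal{D}$-elliptic sheaves (compare \cite{Pa}), but we use no modular
interpretation.

\section{Artin--Schreier covers and linear groups}

This section fixes the notation and recalls the results that we need. Curves
are smooth, projective and geometrically irreducible. Throughout, $p$ is an
odd prime, $\ell>8p$ is a power of $p$, and $q=\ell^{2}$. In particular
$\ell\geq 27$. We write $\Tr(c)=c+c^{\ell}$ for $c\in\F_{q}$, and $\mu$ for
the group of $(\ell+1)$-th roots of unity in $\F_{q}$. Every element of
$\F_{\ell}^{\ast}$ is an $(\ell+1)$-th power in $\F_{q}$. Implied constants
depend only on $q$.

The first statement can be found in \cite[3.7.8 and 3.3.7]{St}.

\begin{prop}\label{AS}
Let $F$ be a function on a curve $X$ over $\F_{q}$. Assume that at each place
$Q$ some function $F-(h^{p}-h)$ either is regular or has a pole of order
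$m_{Q}$ prime to $p$, and that the second case occurs. Then $w^{p}-w=F$
defines a curve $Y$, totally ramified over the places of the second kind, and
$$2g_{Y}-2=p\,(2g_{X}-2)+(p-1)\sum(m_{Q}+1)\deg Q ,$$
the sum being over those places. A rational place at which some
$F-(h^{p}-h)$ vanishes splits completely.
\end{prop}

For an invertible matrix $M$ of size two, set
$\kappa(M)\doteq(\mathrm{tr}\,M)^{2}/\det M$. This depends only on the class
of $M$ in $PGL_{2}$. The next statement collects Dickson's classification (see
\cite[II.8]{Hu}) and standard facts on simple groups.

\begin{prop}\label{groups}
$\;$
\begin{description}
\item[(i)] A finite subgroup of $PGL_{2}(\overline{\F}_{p})$ with no fixed
point on the line is dihedral, or $A_{4}$, $S_{4}$ or $A_{5}$, or is conjugate
to $PSL_{2}(k)$ or $PGL_{2}(k)$ for a finite field $k$. In the last two cases
the values of $\kappa$ generate $k$.
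\item[(ii)] If $\sharp k>3$, then $SL_{2}(k)$ is perfect, $PSL_{2}(k)$ is
simple, and the automorphisms of $PSL_{2}(k)$ are generated by $PGL_{2}(k)$
and by the automorphisms of $k$.
\item[(iii)] Let $H$ be a proper subgroup of a finite product of non-abelian
finite simple groups, which maps onto each factor. Then the image of $H$ in
the product of some two factors is the graph of an isomorphism.
\end{description}
\end{prop}

\section{Constructing the curves}

Let $K=\F_{q}(z)$, with separable closure $K^{s}$. We call the points
$z=0,1,-1,\infty$ {\em special}. At such a point, $t$ denotes the parameter
$z$, $z-1$, $z+1$ or $1/z$ respectively, and $\varpi$ is a root of
$\varpi^{\ell+1}=t$.

Let $C$ be the Kummer cover of the line, of degree $(\ell+1)^{2}$, given by
$$\pi^{\ell+1}=\frac{1}{z}\;,\qquad s^{\ell+1}=\frac{z^{2}}{z^{2}-1}\,.$$
It is unramified outside the special points, and the other $\ell-3$ points of
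$\PP^{1}(\F_{\ell})$ split completely. Over each special point there are
$\ell+1$ places, with completion $\F_{q}((\varpi))$, because every unit of
$\F_{\ell}[[t]]$ is an $(\ell+1)$-th power in $\F_{q}[[t]]$. The orders of
$(\pi,s)$ are $(-1,2)$ over $0$ and $(0,-1)$ over $\pm 1$. Over $\infty$ we
take $\varpi=\pi$. There $s=s_{0}+O(t)$, and $s_{0}$ runs through $\mu$ as the
place varies.

\subsection{A Frobenius equation with four singular points}

Take $T\in\overline{\F}_{p}\setminus\{0,1,-1\}$ and set $E=\F_{q}(T)$. The
{\em degree} of $T$ will mean its degree over $\F_{\ell}$. Consider the matrix
$$A(z)=\begin{pmatrix}1+T/z&1/z\\ (T^{3}-T)/z&\;z-T+(T^{2}-1)/z\end{pmatrix},
\qquad\det A(z)=z-\frac{1}{z}\,.$$
Let $\varphi$ act on $K^{s}\otimes_{\F_{q}}E$ as the $q$-th power on $K^{s}$
and trivially on $E$. We denote by $V_{T}$ the set of vectors
$v=(v_{1},v_{2})\in(K^{s}\otimes_{\F_{q}}E)^{2}$ such that
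\begin{equation}\label{eq}
A(z^{\ell})\,\varphi(v)=A(z)\,v .
\end{equation}
In coordinates with respect to an $\F_{q}$-basis of $E$, this is a system
$x^{(q)}=Mx$ with $M$ invertible. Hence $V_{T}$ is an $E$-space of dimension
two, and a basis of it is a basis of $(K^{s}\otimes E)^{2}$. Let
$G_{T}\subset GL(V_{T})$ be the image of the Galois group of $K$.

At a non-special place both matrices in (\ref{eq}) are regular and invertible,
so the solutions are integral and $V_{T}$ is unramified. At a non-special
point $z_{0}\in\F_{q}$, Frobenius acts on the reduced solutions by the matrix
$A(z_{0}^{\ell})^{-1}A(z_{0})$. In particular, it acts trivially if
$z_{0}\in\F_{\ell}$.

\begin{prop}\label{local}
At a special point, all the solutions of (\ref{eq}) lie in $E((\varpi))^{2}$.
Their orders in $\varpi$ are at least $0$ over $0$ and $\infty$, and at least
$-1$ over $\pm 1$. The automorphism $\varpi\mapsto\zeta\varpi$, $\zeta\in\mu$,
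acts on $V_{T}$ with eigenvalues $1,\zeta$ in the first case and
$1,\zeta^{-1}$ in the second. At $\infty$ one has
$$v_{1}=c+O(t),\qquad v_{2}=c'\pi+O(\pi^{2}),$$
and $v\mapsto(c,c')$ is an isomorphism $V_{T}\to E^{2}$.
\end{prop}

\dem
At $0$ and $\infty$, the matrix $A$ has a simple pole with residue of rank
one, and $\det A$ has a simple pole. At $\pm 1$, it is regular and $\det A$
has a simple zero. Thus there are $L,R\in GL_{2}(E)$ such that $LAR$ is
respectively
$$\begin{pmatrix}1+O(t)&O(1)\\ O(1)&t^{-1}+O(1)\end{pmatrix}
\qquad\mbox{or}\qquad
\begin{pmatrix}1+O(t)&O(t)\\ O(t)&t+O(t^{2})\end{pmatrix}.$$
The matrix $LA(z^{\ell})R$ is obtained by replacing $t$ with $t^{\ell}$.

Put $r=1$ in the first case and $r=-1$ in the second. Substitute
$v=R\,\mathrm{diag}(1,\varpi^{r})\,v'$ and multiply (\ref{eq}) on the left by
$\mathrm{diag}(1,\varpi^{r\ell})L$. Since $t=\varpi^{\ell+1}$ and
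$t^{\ell}=\varpi^{q+\ell}$, the matrices on both sides become integral and
congruent to $1$ modulo $\varpi$. The equation now reads $v'=M\varphi(v')$
with $M\equiv 1$. By iteration, it has exactly one solution in
$E[[\varpi]]^{2}$ with any given constant term. This accounts for all of
$V_{T}$, and gives the orders and the eigenvalues.

At $\infty$ we can take $L=R=1$. The first row of (\ref{eq}) then gives
$v_{1}\equiv\varphi(v_{1})\equiv c$ modulo $t$.
\findemo

Fix an $\F_{q}$-basis of $E$. For $v\in V_{T}$, let $x_{k}\in K^{s}$ and
$c_{k}\in\F_{q}$ be the coordinates of $v_{1}$ and of $c$. The coordinates of
the first entry of $A(z^{\ell})\varphi(v)$ are $\ell$-th powers in the field
$K(v)$ generated by the coordinates of $v$. We write them as $y_{k}^{\ell}$.

\begin{coro}\label{functions}
The functions $x_{k}$ have poles only over $\pm 1$, and the functions $y_{k}$
only over $0$. All these poles have order at most one in $\varpi$. Over
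$\infty$,
$$x_{k}=c_{k}+O(t),\qquad y_{k}=c_{k}^{\ell}+O(t).$$
\end{coro}

\dem
Only the assertions on $y_{k}$ need proof. By the right hand side of
(\ref{eq}), the order of $y_{k}^{\ell}$ is at least $-(\ell+1)$ over $0$, and
at least $-1$ over $\pm 1$. Since it is a multiple of $\ell$, the order of
$y_{k}$ is at least $-1$ and $0$ respectively. Over $\infty$, the left hand
side gives $y_{k}^{\ell}=c_{k}+O(t^{\ell})$.
\findemo

\subsection{Monodromy}

Let $H_{T}\subset G_{T}$ be the image of the Galois group of $\F_{q}(C)$.

\begin{prop}\label{mono}
The group $H_{T}$ is isomorphic to $SL_{2}(\F_{\ell}(T))$. If the degree of
$T$ is even, then $V_{T}\setminus\{0\}$ is an orbit of $H_{T}$. If it is odd,
then $H_{T}$ has an orbit which $v\mapsto c$ maps bijectively onto
$E\setminus\{0\}$, at every place over $\infty$.
\end{prop}

\dem
Set $k=\F_{\ell}(T)$. The determinant $\delta$ of two solutions satisfies
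$(\det A)^{\ell}\varphi(\delta)=(\det A)\,\delta$. So does $s\pi$, because
$(s\pi)^{\ell+1}=1/\det A$. Hence $\delta\in E\cdot s\pi$, and
$H_{T}\subset SL(V_{T})$.

If the degree is even, then $E=k$. If it is odd, then
$K^{s}\otimes_{\F_{q}}E=K^{s}\otimes_{\F_{\ell}}k$ and $\varphi=\sigma^{2}$,
where $\sigma$ is the $\ell$-th power on $K^{s}$ and the identity on $k$. In
this case set
$$\langle v,v'\rangle=\sigma(v)^{\top}B\,v',\qquad
B=\mathrm{diag}(T^{3}-T,1)\,A(z).$$
As $B$ is symmetric, (\ref{eq}) gives
$\sigma\langle v,v'\rangle=\langle v',v\rangle$. The values are therefore
fixed by $\varphi$, and we obtain a $G_{T}$-invariant Hermitian form relative
to $E/k$. Evaluating at a place over $\infty$, we find
\begin{equation}\label{herm}
\langle v,v\rangle=(T^{3}-T)\,\sigma(c)c+\sigma(c')c' ,
\end{equation}
so the form is non-degenerate. For either parity, it follows that
$\kappa(G_{T})\subset k$, and that $H_{T}$ lies in a group isomorphic to
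$SL_{2}(k)$, namely $SL(V_{T})$ or $SU(V_{T})$.

Next, the values of $\kappa$ generate $k$. Indeed, inertia gives the value
$\zeta+\zeta^{-1}+2$ with $\zeta$ of order $\ell+1$, and this generates
$\F_{\ell}$. For $a\in\F_{q}\setminus\F_{\ell}$ and $b=a^{\ell}$, a direct
computation gives
$$\kappa\bigl(A(b)^{-1}A(a)\bigr)=
\frac{\bigl((a+b)(ab-1)+(a-b)^{2}\,T\bigr)^{2}}{ab\,(a^{2}-1)(b^{2}-1)}\,.$$
Choose $a$ first with $a+b=0$, and then with $(a+b)(ab-1)\neq 0$. We obtain
two Frobenius elements, independent of $T$, at which $\kappa$ takes the values
\begin{equation}\label{frob}
r_{1}T^{2}\qquad\mbox{and}\qquad r_{2}(T+r_{3})^{2},
\end{equation}
where the $r_{i}\in\F_{\ell}^{\ast}$ do not depend on $T$. Since $p$ is odd,
these generate $k$ over $\F_{\ell}$.

The extension of $K$ with group $G_{T}$ has a completely split rational place.
So its constant field is $\F_{q}$, and $G_{T}$ is generated by inertia groups.
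These are cyclic of order $\ell+1$ and embed in $PGL_{2}$. Thus the projective
image of $G_{T}$ is not dihedral, nor $A_{4}$, $S_{4}$ or $A_{5}$.

Suppose that it has a fixed point. Then all the eigenvalues of $G_{T}$ lie in
$\mu$. Hence $\kappa(G_{T})\subset\F_{\ell}$, so that $T\in\F_{\ell}$ and
$E=\F_{q}$, and there is a common eigenvector $v\in V_{T}$. We can write
$v=h\,r(z)$, where $h\in K^{s}$ and $r$ is a pair of coprime polynomials, of
maximal degree $n$ say. On a curve over which $h$ is defined, add up the
orders of the vector $v$ and divide by the degree of the curve over the line.
The result is $-n$, and by proposition \ref{local} it is at least
$-2/(\ell+1)$. So $r=(r',r'')$ is constant.

By (\ref{eq}), the point $[A(z)r]\in\PP^{1}(K)$ is now unchanged under
$z\mapsto z^{\ell}$, and so it is constant. Therefore the three coefficients
of $A(z)r$,
$$(0,r''),\qquad(r',-Tr''),\qquad(Tr'+r'')\,(1,T^{2}-1),$$
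lie on one line. The first two force $r'r''=0$, and the third excludes both
cases because $T^{3}\neq T$. This is a contradiction.

By proposition \ref{groups}, the commutator subgroup of $G_{T}$ is conjugate
to $SL_{2}(k)$. It is contained in $H_{T}$, since $C$ is an abelian cover, and
this proves the first assertion. The case of even degree follows. For odd
degree, $V_{T}$ has a basis in which $SU(V_{T})$ is $SL_{2}(k)$ and all the
vectors of $k^{2}$ are isotropic. Then $k^{2}\setminus\{0\}$ is an orbit. By
(\ref{herm}), the $k$-linear map $v\mapsto c$ from $k^{2}$ to $E$ is
injective, and hence bijective.
\findemo

\begin{prop}\label{indep}
If $T_{1},\ldots,T_{m}$ are pairwise non-conjugate over $\F_{\ell}$, then the
Galois group of $\F_{q}(C)$ maps onto $H_{T_{1}}\times\cdots\times H_{T_{m}}$.
\end{prop}

\dem
The product is perfect, so it suffices to prove this modulo its centre.
Otherwise, by proposition \ref{groups}, two of the projective representations,
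say those of $T$ and $T'$, agree over $\F_{q}(C)$ up to conjugation and a
field automorphism $\tau$. They then agree over $K$ in the same way, because
$C$ is Galois over the line and $PSL_{2}(k)$ has trivial centralizer in
$PGL_{2}(\overline{\F}_{p})$. So $\tau$ takes the values of $\kappa$ for $T$
to the corresponding values for $T'$. Inertia at $\infty$ shows that $\tau$
fixes $\F_{\ell}$ pointwise, and then (\ref{frob}) gives $\tau(T)=T'$, a
contradiction.
\findemo

\subsection{Covers defined by cubic polynomials}

The following definition describes the fibres at infinity of the covers that
we have obtained. It depends on a positive integer $e$, to be fixed in
section {\bf 4.1}.

\begin{defi}\label{system}
A simple block of dimension $d$, with $d$ odd, is the set
$\F_{q}^{d}\setminus\{0\}$. A double block is the set of pairs $(\xi,\xi')$ of
non-zero vectors of $\F_{q}^{2e}$, modulo
$(\xi,\xi')\sim(\zeta\xi,\zeta^{-1}\xi')$ for $\zeta\in\F_{q}^{\ast}$. It
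carries the function $\eta=\xi_{1}\xi'_{1}$.

Let $I_{d}$ be the number of monic irreducible polynomials of degree $d$ over
$\F_{\ell}$. A system is a product $\Omega$ of finitely many blocks, with at
most $\ell-4$ simple blocks of dimension $1$, at most $I_{d}$ of each
dimension $d\geq 3$, and at most $I_{2e}/2$ double blocks.
\end{defi}

\begin{defi}\label{value}
An integer $S$ is a value of the system $\Omega$ if there exist
\begin{itemize}
\item a polynomial $P$ over $\F_{q}$ in the coordinates $\xi_{k}$ of the
simple blocks and the functions $\eta$ of the double blocks, of degree at most
$3$ when each $\eta$ is given degree $2$, and
\item a form $N=\sum n_{k}\xi_{k}^{\ell+1}$ in the coordinates of the simple
blocks, with $n_{k}\in\F_{\ell}$,
\end{itemize}
such that, for all non-trivial additive characters $\chi$ of $\F_{q}$ and
$\psi$ of $\F_{\ell}$,
$$\sum_{\xi\in\Omega}\chi(P(\xi))\,\psi(N(\xi))=S .$$
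\end{defi}

With this language, the construction is summed up in the next theorem. Put
$$M\doteq\ell(q-1)\left(\frac{2p(q-1)}{p-1}+(\ell+1)(\ell+2)\right)
-(\ell+1)(2q-1).$$

\begin{thm}\label{sum3}
Let $\Omega$ be a system with $D$ elements and let $S$ be a value of $\Omega$.
Then there is a curve $Y$ over $\F_{q}$ such that
$$\ell\cdot\frac{2g_{Y}-2}{p-1}=MD-S\qquad\mbox{and}\qquad
\sharp Y(\F_{q})\geq\frac{2p\ell(\ell-2)+2}{(3p-1)\ell-2}\,(g_{Y}-1).$$
\end{thm}

\dem
Add to $\Omega$ one more simple block of dimension $1$, with coordinate
$\xi_{\ast}$. Assign an element $T\neq 0,\pm 1$ of degree $d$ to each simple
block of dimension $d$, and two elements of degree $2e$ to each double block.
By definition \ref{system}, they can be taken pairwise non-conjugate. Form the
product of the orbits in proposition \ref{mono}, and for each double block
divide by $(v,v')\sim(\zeta v,\zeta^{-1}v')$, $\zeta\in\F_{q}^{\ast}$. By
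proposition \ref{indep}, this Galois set defines a connected cover $X\to C$ of
degree $D'=(q-1)D$.

By section {\bf 3.1}, the cover is unramified, and every place of $C$ over
$\PP^{1}(\F_{\ell})$ splits completely. Thus $X$ is geometrically irreducible.
It has $(\ell+1)D'$ rational points over each special point, and
$(\ell+1)^{2}D'$ over each of the other $\ell-3$ points of
$\PP^{1}(\F_{\ell})$. The Hurwitz formula gives $2g_{X}-2=2(q-1)D'$.

On $X$ we have the functions $x_{k},y_{k}$ of the simple blocks, the function
$y_{\ast}$ of the added block, and the product $y_{1}y'_{1}$ for each double
block. Taking $\ell$-th powers of the coordinates of $c$ (of $c$ and $c'$, for
double blocks) identifies the points of $X$ over $\infty$ with the triples
$$(s_{0},\xi_{\ast},\xi)\in\mu\times\F_{q}^{\ast}\times\Omega .$$
By corollary \ref{functions}, the functions $y_{\ast}$, $y_{k}$,
$y_{1}y'_{1}$ and $x_{k}y_{k}$ are there congruent modulo $t$ to $\xi_{\ast}$,
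$\xi_{k}$, $\eta$ and $\xi_{k}^{\ell+1}$.

Take $P$ and $N$ as in definition \ref{value}, and let $P(y)$ be the result of
substituting $y_{k}$ for $\xi_{k}$ and $y_{1}y'_{1}$ for $\eta$. Define
$$G=s\,\bigl(1+y_{\ast}+P(y)+(y_{\ast}+2)\pi^{2}+\pi^{3}\bigr)-1
+\frac{1}{2}\sum n_{k}x_{k}y_{k}\,.$$
Over $0$, the bracket has poles of order at most $3$ and $s$ has double zeros.
Over $\pm 1$, the bracket is regular and $s$ has simple poles. Therefore $G$
has at most simple poles, all of them over $0$ and $\pm 1$. Choose
$\vartheta\in\F_{q}^{\ast}$ with $\vartheta^{\ell}=-\vartheta$, and let $Y$ be
the cover
$$w^{p}-w=F,\qquad F=\vartheta\,z\,(G^{\ell}+G).$$

At a point over $a\in\F_{\ell}$, special or not, we have
$$F=\bigl(\vartheta aG-(\vartheta aG)^{\ell}\bigr)
+\vartheta\,(z-a)(G^{\ell}+G).$$
The first term is of the form $h^{p}-h$. The second vanishes at the point,
since $z-a$ has order $\ell+1$ if $G$ has a pole there. Hence all these points
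split. At the remaining finite places $F$ is regular.

At the point $(s_{0},\xi_{\ast},\xi)$ over $\infty$ we have
$$F/\vartheta=\Gamma\,\pi^{-(\ell+1)}+s_{0}(\xi_{\ast}+2)\,\pi^{-(\ell-1)}
+s_{0}\,\pi^{-(\ell-2)}+O(1),$$
where
$$\Gamma=\Gamma_{0}+\Tr(s_{0}P(\xi))+N(\xi),\qquad
\Gamma_{0}=\Tr\bigl(s_{0}(1+\xi_{\ast})\bigr)-2 .$$
The three exponents are prime to $p$, so proposition \ref{AS} applies. The
pole order is $\ell+1$ if $\Gamma\neq 0$. If $\Gamma=0$, it is smaller by
$\omega$, where $\omega=3$ for $\xi_{\ast}=-2$ and $\omega=2$ otherwise.
Writing $Z$ for the sum of $\omega$ over the points with $\Gamma=0$, we get
\begin{equation}\label{genus}
2g_{Y}-2=2p(q-1)D'+(p-1)\bigl((\ell+1)(\ell+2)D'-Z\bigr).
\end{equation}
In particular $2g_{Y}-2\leq(\ell+1)D'\,((3p-1)\ell-2)$. On the other hand, $Y$
has $(\ell+1)D'\,(p\ell(\ell-2)+1)$ rational points over
$\PP^{1}(\F_{\ell})$. This proves the inequality.

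It remains to compute $Z$. Fix $(s_{0},\xi_{\ast})$, and apply definition
\ref{value} with $\chi(x)=\psi(\Tr(s_{0}x))$. By orthogonality of characters,
the number of $\xi$ with $\Gamma=0$ is $(D-S)/\ell$ if $\Gamma_{0}\neq 0$, and
$(D-S)/\ell+S$ if $\Gamma_{0}=0$.

The sum of $\omega$ over all pairs $(s_{0},\xi_{\ast})$ is
$W=(\ell+1)(2q-1)$. The only element of $\mu$ with trace $2$ is $1$. Hence
$\Gamma_{0}$ vanishes at $\ell(\ell+1)-1$ pairs with $\xi_{\ast}\neq 0$, and
exactly one of them has $\xi_{\ast}=-2$. The sum of $\omega$ over these pairs
is $W_{0}=2\ell(\ell+1)-1$. Since $\ell W_{0}-W=1$, we obtain $\ell Z=WD+S$,
and (\ref{genus}) gives the formula for the genus.
\findemo

\section{Prescribing the genus}

By theorem \ref{sum3}, we have to write a given integer as $MD-S$. We first
choose a system for which $MD$ is slightly larger than this integer. Then we
show that the difference is a value of the system.

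\subsection{Systems of given size}

A double block has $f_{1}=(q^{2e}-1)^{2}/(q-1)$ elements. For non-trivial
$\chi$, the sum of $\chi(\eta)$ over it is
$$f_{2}=\frac{q^{4e-1}-2q^{2e}+1}{q-1}=f_{1}-q^{4e-1}.$$
Since $f_{1}\equiv-1$ modulo $q$, the positive integers $f_{1}$ and $f_{2}$
are coprime.

Write $\log_{q}(q^{d}-1)=d-\theta_{d}$ and $\log_{q}f_{1}=4e-1+\rho_{e}$. As
$e$ grows, $\rho_{e}$ tends to the irrational number $\log_{q}(q/(q-1))$. We
can therefore fix first $J_{0}$ and then $e$ so that $I_{2e}\geq 2J_{0}$, and
so that the numbers $J\rho_{e}$, $0\leq J\leq J_{0}$, meet every interval of
length $\theta_{7}$ in $\mathbb{R}/2\Z$.

\begin{defi}\label{standard}
Let $\Delta$ be a large odd integer. A standard system of level $\Delta$
consists of the following blocks.
\begin{description}
\item[(I)] Small blocks: $\ell-4$ simple blocks of dimension $1$ and $q-1$ of
dimension $3$.
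\item[(II)] The control block: a simple block whose dimension $d_{0}$ is the
least odd integer $\geq\Delta^{3/4}$.
\item[(III)] Main blocks: $q-1+a_{d}$ simple blocks of each odd dimension $d$
in $[3,\Delta]$, where $a_{3}=a_{5}=0$ and $0\leq a_{d}\leq 2q^{2}$, and at
most $5q^{2}\Delta$ further simple blocks of dimensions $\Delta+2$ and
$\Delta+4$.
\item[(IV)] $J$ double blocks, where $0\leq J\leq J_{0}$.
\end{description}
\end{defi}

These multiplicities are allowed by definition \ref{system}, because
$I_{d}\geq\ell^{d}/(2d)$ and $\ell\geq 27$.

\begin{prop}\label{size}
Let $\epsilon=\pm 1$, let $x$ be a sufficiently large real number, and let
$\Delta$ be the least odd integer $\geq\sqrt{\log_{q}x}/(2q)$. There is a
standard system of level $\Delta$ whose cardinality $D$ satisfies
$$D\equiv\epsilon\pmod{q}\qquad\mbox{and}\qquad
q^{-\Delta/2}\leq\log_{q}(D/x)\leq 3q^{-\Delta/2}.$$
\end{prop}

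\dem
Let $\theta$ be the sum of the $\theta_{d}$ over the small blocks, the control
block, and $q-1$ blocks of each odd dimension in $[3,\Delta]$. Choose
$J\leq J_{0}$ and an integer $n$ with $(-1)^{n}=\epsilon$ such that
$$r\doteq n+J\rho_{e}-\theta-\log_{q}x-2q^{-\Delta/2}\in[0,\theta_{7}].$$
As $\theta_{d}\leq 2q^{2}\theta_{d+2}$, the greedy algorithm gives integers
$a_{7},a_{9},\ldots,a_{\Delta}$ in $[0,2q^{2}]$ with
$0\leq r-\sum a_{d}\theta_{d}<\theta_{\Delta}$.

Count each double block as having dimension $4e-1$. The dimensions of the
blocks chosen so far add up to at most $q^{2}\Delta^{2}$, whereas
$n=(4+o(1))q^{2}\Delta^{2}$. Since $\Delta+2$ and $\Delta+4$ are coprime, we
can bring the total to exactly $n$ with at most $5q^{2}\Delta$ blocks of these
two dimensions. Then
$$\log_{q}D=n+J\rho_{e}-\theta-\sum a_{d}\theta_{d}+O(\Delta q^{-\Delta})
=\log_{q}x+2q^{-\Delta/2}+O(\Delta q^{-\Delta}).$$
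Every block has odd dimension and cardinality $\equiv-1$ modulo $q$. Hence
$D\equiv(-1)^{n}=\epsilon$.
\findemo

\subsection{Values of cubic character sums}

Fix a standard system $\Omega$ of large level $\Delta$, with $D$ elements. We
will use repeatedly that, for non-trivial $\chi$, the sum of $\chi(\xi_{1})$
over a simple block is $-1$. The first result prescribes a character sum
modulo a large power of $q$.

\begin{prop}\label{residue}
Let $\Omega_{0}$ be the product of the small blocks and the main blocks, and
let $m_{0}$ be their number. Let $r$ be an integer with
$r\equiv(-1)^{m_{0}}(1+j\ell)$ modulo $q$, where $0\leq j\leq\ell-4$. Then
$\Omega_{0}$ has a value $S_{0}$ such that
$$S_{0}\equiv r\pmod{q^{d_{0}}}\qquad\mbox{and}\qquad
|S_{0}|\leq q^{O(\Delta^{3/2})}.$$
It is given by a pair $(P_{1}+P_{2},N_{1})$, where $P_{1}$ and $N_{1}$ involve
only the small blocks, and $P_{2}$ has degree at most $2$ and involves only
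the main blocks.
\end{prop}

\dem
We use one term for each block, so that the sum is a product. The available
terms and their sums are the following, where $2\leq k<d_{0}$.
$$\begin{array}{lll}
\mbox{block}&\mbox{term}&\mbox{sum}\\ \hline
\mbox{any}&\xi_{1}&-1\\
\mbox{small, dimension }1&\xi_{1}^{\ell+1}\mbox{ (in }N_{1})&-(1+\ell)\\
\mbox{small, dimension }3&\xi_{1}\xi_{2}\xi_{3}&-(1+q-2q^{2})\\
\mbox{main, dimension }2k-1&\xi_{1}\xi_{2}+\cdots+\xi_{2k-3}\xi_{2k-2}
&-(1-q^{k})
\end{array}$$
Using the second row $j$ times gives the right class modulo $q$. The powers of
$1+q-2q^{2}$ with exponents $0,\ldots,q-1$ represent $1+q\Z$ modulo $q^{2}$.
Likewise, those of $1-q^{k}$ represent $1+q^{k}\Z$ modulo $q^{k+1}$. So we can
correct the class successively modulo $q^{2},\ldots,q^{d_{0}}$, with the first
row on all the unused blocks. The product has absolute value
$q^{O(d_{0}^{2})}$.
\findemo

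For a set $\mathcal{I}$ of main blocks, let $\dim\mathcal{I}$ be the sum of
their dimensions. Let $w(\mathcal{I})$ be the product of their cardinalities,
multiplied by $-1$ for each main block outside $\mathcal{I}$. We write $D_{1}$
for the product of the cardinalities of all the main blocks.

\begin{prop}\label{digits}
The main blocks can be divided into three groups, and one can choose lists
$(\mathcal{A}_{i})$, $(\mathcal{B}_{j})$, $(\mathcal{C}_{k})$ of
$O(\Delta^{2/3})$ subsets of the respective groups, so that every integer in
$[0,D_{1}]$ is the sum of
$w(\mathcal{A}_{i}\cup\mathcal{B}_{j}\cup\mathcal{C}_{k})$ over some set of
triples $(i,j,k)$.
\end{prop}

\dem
The first group has one block of each odd dimension in $[3,3\Delta^{1/3}]$,
and the second has one of each odd dimension in $[3,\Delta^{2/3}]$. Their
dimensions are $t_{1}\sim\frac{9}{4}\Delta^{2/3}$ and
$t_{2}\sim\frac{1}{4}\Delta^{4/3}$. The third group consists of the remaining
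blocks and has dimension $O(\Delta^{2})$.

Each list will go from the empty set to the whole group, with increasing
dimensions. By induction on the number of blocks, the dimensions of the
subsets of the first group have gaps at most $3$; we take one subset of each
dimension that occurs. In the second group we add one block at a time, so the
gaps are at most $t_{1}$. In the third we add several blocks at a time, with
gaps at most $t_{2}$ and, except for the last one, at least $t_{2}/2$. The
lists have length $O(\Delta^{2/3})$, and the dimensions of the unions run from
$0$ to the total with gaps at most $3$.

The sum of $q^{-d}$ over the main blocks is less than $1/2$, and so
$$\tfrac{1}{2}\,q^{\dim\mathcal{I}}\leq|w(\mathcal{I})|
\leq q^{\dim\mathcal{I}}.$$
Thus among the numbers $w$ attached to the unions there is a sequence
$w_{0}=\pm 1,w_{1},\ldots,w_{n}=D_{1}$ with $|w_{r+1}|\leq 2q^{3}|w_{r}|$. Now
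repeat each entry of the first list $2q^{3}$ times. By induction on $r$, the
sums $\sum_{i\leq r}b_{i}w_{i}$ with $0\leq b_{i}\leq 2q^{3}$ form an interval
of more than $2q^{3}|w_{r}|$ consecutive integers. For $r=n$ this interval
contains $0$ and $D_{1}$.
\findemo

\begin{thm}\label{values}
If $\Delta$ is large enough, every integer $S$ such that
$$D^{1/2}\leq S\leq Dq^{-\Delta/4}\qquad\mbox{and}\qquad
S\equiv D\,(1+j\ell)\pmod{q}$$
for some $0\leq j\leq\ell-4$ is a value of $\Omega$.
\end{thm}

\dem
Put $F_{1}=f_{1}^{J}$ and $F_{2}=f_{2}^{J}$. Modulo $q$ we have
$F_{1}\equiv(-1)^{J}$ and $D\equiv(-1)^{m_{0}+1+J}$. So proposition
\ref{residue} gives $S_{0}$, $P_{1}$, $P_{2}$ and $N_{1}$ with
\begin{equation}\label{cong}
S+F_{1}S_{0}\equiv 0\pmod{q^{d_{0}}}.
\end{equation}
Take the lists of proposition \ref{digits}, and write the first one twice. Put
$\iota(i)=1$ or $2$ according to the copy to which the index $i$ belongs.
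Label the indices of each list by distinct vectors
$l_{1},l_{2},\ldots\in\F_{q}^{h}$, where $h=O(\log\Delta)$.

We name some coordinates of the control block as follows: two scalars $u$ and
$\rho$; vectors $\alpha$ and $\beta$ indexed by the first and second lists;
vectors $\gamma$ and $\gamma'$ indexed by the third; and
$\lambda,\lambda',\lambda''\in\F_{q}^{h}$. Consider the equations
\begin{gather*}
u=1,\qquad\sum\alpha_{i}=\sum\beta_{j}=\sum\gamma_{k}=1,\qquad
\gamma'=\rho\gamma,\\
\alpha_{i}(\lambda-l_{i})=\beta_{j}(\lambda'-l_{j})
=\gamma_{k}(\lambda''-l_{k})=0\quad\mbox{for all }i,j,k,
\end{gather*}
together with the equations saying that every coordinate of every small block
equals $1$. Write them as scalar equations $Q_{\nu}=0$, of degree at most $2$.
In a solution, $\alpha$, $\beta$ and $\gamma$ are standard basis vectors, and
the solutions correspond bijectively to the quadruples $(i,j,k,\rho)$. For
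each equation we name one more coordinate $u_{\nu}$ of the control block. This
requires $O(\Delta^{2/3}\log\Delta)$ coordinates in all, which is less than
$d_{0}$.

Let $\xi_{b}$ be the first coordinate of a main block $b$. If $b$ is in the
first group, let $L_{b}$ be the sum of the $\alpha_{i}$ with
$b\notin\mathcal{A}_{i}$. For the other two groups define $L_{b}$ in the same
way, with $\beta$ and $\gamma$. Let $L$ be the sum of the $\alpha_{i}$ with
$\iota(i)=2$. Given a set $\Theta$ of triples, define
\begin{align*}
P={}&\sum_{\nu}u_{\nu}Q_{\nu}
+\sum_{(i,j,k)\notin\Theta}\alpha_{i}\beta_{j}\gamma'_{k}
+\sum_{b}L_{b}\xi_{b}+L\sum\eta\\
&+P_{1}-uP_{1}(1,\ldots,1)+(1-u)P_{2}\,,\\
N={}&N_{1}-N_{1}(1,\ldots,1)\,u^{\ell+1},
\end{align*}
where $\sum\eta$ runs over the double blocks. The degree of $P$ is at most
$3$.

To evaluate the sum of $\chi(P)\psi(N)$, we let the control vector run through
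all of $\F_{q}^{d_{0}}$ and then subtract the contribution of the zero vector.
At the zero vector $(P,N)=(P_{1}+P_{2},N_{1})$, so this contribution is
$F_{1}S_{0}$.

In the complete sum, summation over the $u_{\nu}$ leaves only the solutions of
the equations. At a solution $(i,j,k,\rho)$, both $N$ and the second line of
$P$ vanish. The sum over $\rho$ is $q$ if $(i,j,k)\in\Theta$, and $0$
otherwise. The main blocks contribute
$w(\mathcal{A}_{i}\cup\mathcal{B}_{j}\cup\mathcal{C}_{k})$, and the double
blocks contribute $F_{\iota(i)}$. Hence, for all non-trivial $\chi$ and
$\psi$,
$$\sum_{\Omega}\chi(P)\psi(N)=
q^{R}\sum_{(i,j,k)\in\Theta}F_{\iota(i)}\,
w(\mathcal{A}_{i}\cup\mathcal{B}_{j}\cup\mathcal{C}_{k})\;-\;F_{1}S_{0}\,.$$
Here $R\leq d_{0}$ counts $\rho$, the $u_{\nu}$ and the unnamed coordinates,
and it does not depend on $\Theta$. By proposition \ref{digits}, the sum over
$\Theta$ can be made equal to $F_{1}A_{1}+F_{2}A_{2}$ for any integers
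$A_{1},A_{2}\in[0,D_{1}]$.

Finally, $n=(S+F_{1}S_{0})/q^{R}$ is an integer by (\ref{cong}). We have
$D\geq q^{\Delta^{2}/4}$, $D=O(q^{d_{0}}D_{1})$ and
$|F_{1}S_{0}|\leq q^{O(\Delta^{3/2})}$. So the bounds on $S$ give
$F_{1}F_{2}\leq n\leq D_{1}$ for large $\Delta$. Since $F_{1}$ and $F_{2}$ are
coprime, $n$ belongs to the numerical semigroup that they generate. Thus
$n=F_{1}A_{1}+F_{2}A_{2}$ with $0\leq A_{1},A_{2}\leq n\leq D_{1}$, and the
corresponding $\Theta$ gives the value $S$.
\findemo

\subsection{Application to $N_{q}(g)$}

We can now prove $[\star]$, in a slightly stronger form.

\begin{thm}\label{main}
Let $p$ be an odd prime, $\ell>8p$ a power of $p$, and $q=\ell^{2}$. For every
sufficiently large integer $g$ such that $p-1$ divides $2g-2$, one has
$$N_{q}(g)\geq\frac{2p\ell(\ell-2)+2}{(3p-1)\ell-2}\,(g-1)
>\frac{2p}{3p-1}\,(\ell-2)\,g .$$
\end{thm}

\dem
Put $n=(2g-2)/(p-1)$, and let $a$ be the class of $(p+1)/(p-1)$ modulo $\ell$.
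The definition of $M$ gives $M\equiv 1+a\ell$ modulo $q$.

We claim that, for some $\epsilon=\pm 1$, the class of $a-\epsilon n$ modulo
$\ell$ contains an integer $j\in[0,\ell-4]$. Otherwise both $a-n$ and $a+n$
would be among $-1,-2,-3$. Adding them, $\ell$ would divide $2(p+1)+r(p-1)$
for some $2\leq r\leq 6$. This number is positive and less than $8p$, so the
claim holds.

Apply proposition \ref{size} with this $\epsilon$ and with $x=\ell n/M$, and
set
$$S=MD-\ell n=M(D-x).$$
Then $S$ lies between two positive constant multiples of $Dq^{-\Delta/2}$.
Hence it satisfies the inequalities of theorem \ref{values} when $g$ is large.
Moreover, modulo $q$,
$$S\equiv\epsilon\,(1+a\ell)-\ell n\equiv D\,(1+j\ell).$$
So $S$ is a value of the system. The curve given by theorem \ref{sum3} has
genus $g$, and this proves the first inequality. The second holds for large
$g$, because the coefficient of $g-1$ is greater than $2p(\ell-2)/(3p-1)$.
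\findemo

\begin{coro}\label{three}
If $q=9^{f}$ with $f\geq 3$, then
$$A^{-}(q)\geq\frac{3q-6\sqrt{q}+1}{4\sqrt{q}-1}>\frac{3}{4}\,(\sqrt{q}-2).$$
\end{coro}

\dem
For $p=3$, the divisibility condition in theorem \ref{main} holds for all $g$.
\findemo

\begin{ejplo}
For $q=729$, the corollary gives $A^{-}(q)\geq 2026/107>18.9$. The lower bound
of \cite{EHKPWZ} is less than $11.8$, and the Drinfeld--Vl\u{a}du\c{t} bound
is $26$.
\end{ejplo}

\begin{nota}
For $p\geq 5$, the condition on $g$ cannot be removed by another choice of the
function $F$. Our curves $X$ satisfy $g_{X}\equiv 1$ modulo $q-1$, so by
proposition \ref{AS} every Artin--Schreier cover $Y$ of them has $2g_{Y}-2$
divisible by $p-1$ (compare the remark in \cite[\S 2.1]{EHKPWZ}).
\end{nota}

\end{document}
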